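\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\O{\Omega}
\def\p{\partial}
\def\veps{\varepsilon}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\newcommand{\dv}[1]{\,{\mathrm d}#1}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{algorithm}[definition]{Algorithm}
\numberwithin{definition}{section}

\begin{document}
\title[Pinning of point defects]{Pinning of point defects in the projection-free approximation of harmonic maps}
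\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the standard energy decreasing iterations for harmonic maps into the sphere can converge in three dimensions to maps that are neither locally minimizing nor stationary. The error persists under refinement, whatever the accuracy of the constraint. The linearly implicit Euler and BDF2 schemes conserve the position and the degree of every point defect, and so do the limits of their finite element versions on arbitrary shape-regular meshes at a fixed step size. On uniform meshes whose cells have aspect ratio at least three, the discrete energy itself pins defects. If the minimizers are singular in the interior and regular near the boundary, then discrete local minimizers accumulate at a continuum of nonstationary harmonic maps, and they trap the iterations for all step sizes. On cubic meshes the schemes fail to recover $x/|x|$ from symmetric initial data with a displaced defect.
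\end{abstract}

\maketitle

\section{Introduction}
Harmonic maps into spheres are commonly computed by descent methods that linearize the unit-length constraint in every step. This idea is due to~\cite{Alou97}. Its finite element version was analyzed in~\cite{Bart05}, the projection onto the sphere was removed in~\cite{Bart16}, and the resulting constraint violation was reduced from first to second order in~\cite{ABP}; see also~\cite{ABRW}. Without regularity assumptions, the convergence theory says that the approximations accumulate at weakly harmonic maps; cf.~\cite[Ch.~7]{Bart15}. In three dimensions this is little information, since such maps can be discontinuous everywhere~\cite{Rivi95}. The hope behind the methods is that the decay of the energy selects a good solution, such as a local minimizer.

There is experimental evidence against this. In~\cite{BBPS} the computed position of a singularity was seen to depend on the initial iterate, and the effect was left for future work. In micromagnetics, simulations show a friction of Bloch points on the grid~\cite{TGDMS03}, and a pinning potential has been computed numerically~\cite{KimTch13}. To our knowledge no proof of this phenomenon was available. We prove that it occurs, that it does not vanish with the mesh size, and that it leads to wrong limits.

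To describe the results, let $\O=(-1,1)^3$, let $g:\overline\O\to\R^3$ be Lipschitz continuous with $|g|=1$ on $\p\O$, and set
\[
I(u)=\frac12\int_\O|\nabla u|^2\dv{x},\quad
\cA=\{u\in H^1(\O;\R^3):|u|=1\text{ a.e.},\ u=g\text{ on }\p\O\}.
\]
With $\cF[y]=\{\phi\in H^1_0(\O;\R^3):\phi\cdot y=0\text{ a.e.}\}$, a map $u\in\cA$ is \emph{weakly harmonic} if $(\nabla u,\nabla\phi)=0$ for all $\phi\in\cF[u]$. We call it \emph{stationary} only if, in addition,
\[
\frac{d}{dt}\Big|_{t=0}I\big(u\circ(\id+t\xi)^{-1}\big)=0\quad\text{for all }\xi\in C_c^\infty(\O;\R^3).
\]
This condition says that no net force acts on the singularities. It holds for local minimizers and implies partial regularity~\cite{Evan91}. Minimizers have isolated singularities~\cite{SchUhl82} of degree $\pm1$~\cite{BCL86}. These \emph{defects} are recorded by the field
\[
D(u)=\big(u\cdot\p_2u\times\p_3u,\ u\cdot\p_3u\times\p_1u,\ u\cdot\p_1u\times\p_2u\big),
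\]
which satisfies $\dvg D(u)=4\pi\sum_id_i\delta_{a_i}$ if $u$ is smooth except at points $a_i$ with degrees $d_i$. For $u,v\in\cA$ the total distance by which defects have to be moved to pass from $u$ to $v$ is, cf.~\cite{BCL86,BBC90},
\[
L(u,v)=\frac1{4\pi}\sup_{|\nabla\zeta|\le1}\int_\O\big(D(v)-D(u)\big)\cdot\nabla\zeta\dv{x}.
\]

We consider the Euler scheme of~\cite{Bart16}, its projected variant in the spirit of~\cite{Alou97}, and the BDF2 scheme of~\cite{ABP}. We write $Nf=f/|f|$.

\begin{algorithm}\label{alg}
Choose $u^0\in\cA$, a step size $\tau>0$, and a continuous inner product $(\cdot,\cdot)_\star$ on $H^1_0(\O;\R^3)$. Repeat for $n=1,2,\dots$: \\
(1) For an Euler step set $p^n=y^n=u^{n-1}$ and $\tau_n=\tau$. The BDF2 scheme starts with an Euler step and uses for $n\ge2$
\[
p^n=(4u^{n-1}-u^{n-2})/3,\quad y^n=2u^{n-1}-u^{n-2},\quad\tau_n=2\tau/3.
\]
(2) Find $q^n\in\cF[y^n]$ with
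\[
\tau_n^{-1}(q^n,\phi)_\star+(\nabla[p^n+q^n],\nabla\phi)=0\quad\text{for all }\phi\in\cF[y^n].
\]
(3) Set $u^n=p^n+q^n$, or $u^n=N(p^n+q^n)$ in the projected Euler scheme.
\end{algorithm}

The fully discrete version uses continuous, piecewise affine vector fields. It imposes the boundary condition, the orthogonality and the normalization at the nodes, and starts in the set $\cA_h$ of finite element functions with unit nodal values that agree with $g$ at the boundary nodes.

Our first result, Theorem~\ref{thm:cons}, is that Algorithm~\ref{alg} never moves, creates or removes a defect: $\dvg D(Nu^n)=\dvg D(u^0)$ for all $n$. For fixed $\tau$ the same holds for the limits of the fully discrete iterates on any shape-regular meshes. Every weak limit $v$ of the maps $Nu^n$, as $n\to\infty$ or $\tau\to0$, obeys the law of dry friction
\[
I(v)+4\pi L(u^0,v)\le I(u^0).
\]
Displacing a defect of a minimizer by $b$ costs an energy $O(|b|^2)$. The algorithm therefore corrects at most $O(|b|^2)$ of this displacement.

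On a fixed mesh defects can pass from one element to the next, and one might expect that small step sizes cure the problem. Our main result, Theorem~\ref{thm:pin}, shows that they do not. Take a uniform mesh with cells of size $k\times k\times Mk$, $M\ge3$, and boundary data whose minimizers are singular in $\O$ and regular near $\p\O$. Then for every small $\kappa\ne0$ there are local minimizers of $I$ in $\cA_h$ that accumulate, strongly in $H^1$, at weakly harmonic maps whose defects are subject to a force of size $4\pi|\kappa|$. These local minimizers are protected by energy barriers of order $h$, and they trap all three schemes for every step size and every flow metric. Hence the known convergence theorem cannot be improved to give stationary limits, even for discrete local minimizers and an exact nodal constraint.

The proof selects the local minimizers by adding a topological term to the energy. The main point is that a discrete minimizer cannot have a defect lying in a horizontal mesh plane. This follows by averaging the second variation over conformal vector fields. For maps into $S^2$ that average gives no information in the continuum, but on a lattice it leaves a quartic remainder with a sign. The remainder exceeds the capacity of a mesh square if $M\ge3$.

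Our capacity bound does not reach cubic cells, and the existence of stable pinned states for $M=1$ remains open. For cubic cells Theorem~\ref{thm:cube} proves pinning for symmetric initial data, uniformly in $\tau$ and $n$. It makes no claim about nonsymmetric perturbations.

The article is organized as follows. Section~\ref{sec:aux} collects auxiliary results, Section~\ref{sec:main} contains the three theorems, and Section~\ref{sec:ex} gives examples. Several ideas are taken from earlier work. The invariance of $\dvg D$ under tangential variations, and its use to construct nonminimizing harmonic maps, are due to~\cite{BBC90}; corresponding heat flows were constructed in~\cite{BCGS92}. Conformal variations were used in~\cite{Xin80,SchUhl84}, and lattice degrees in~\cite{BerLus81}. The averaged projection and the small-energy argument below are discrete versions of those in~\cite{HKL86,HKL88}; see~\cite{GarMon26} for a regularity theory on lattices. Axial symmetry was used in~\cite{Poon91} to prescribe the singularity of a harmonic map.

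\section{Auxiliary results}\label{sec:aux}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm. On a shape-regular triangulation $\cT_h$ with maximal element diameter $h$, we denote by $\cS^1$ the continuous, piecewise affine vector fields, by $\cS^1_0$ those that vanish on $\p\O$, and by $\cI_h$ the nodal interpolation operator. The nodal normalization is $N_hf=\cI_h(Nf)$. Constants $C,c>0$ never depend on $h$, $\tau$ or $n$.

\subsection{The Jacobian field}
We fix a number $s\in(0,1/6)$, specified in Section~\ref{sec:lattice}, and a smooth field $m:\R^3\to\R^3$ with $m(y)=y/|y|^3$ for $|y|\ge s$. For $f\in H^1(\O;\R^3)$ we set
\[
D(f)=(\cof\nabla f)^{\sf T}m(f),\quad
\cof\nabla f=[\p_2f\times\p_3f,\ \p_3f\times\p_1f,\ \p_1f\times\p_2f].
\]
This extends the earlier definition to a continuous map $D:H^1\to L^1$, and $D(f)=D(Nf)$ if $|f|\ge1$. We note that
\begin{equation}\label{eq:cof}
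|(\cof F)^{\sf T}y|\le\tfrac12|F|^2|y|\quad\text{for }F\in\R^{3\times3},\ y\in\R^3.
\end{equation}
For maps $f$ on the square $S=(-1,1)^2$ we define the signed area
\[
\alpha(f)=\int_Sm(f)\cdot\p_1f\times\p_2f\dv{x'}.
\]

\begin{lemma}[Variation formula]\label{la:var}
(a) Let $p\in H^1(\O;\R^3)$, $q\in H^1_0\cap L^\infty(\O;\R^3)$, $f_t=p+tq$, and let $\zeta$ be Lipschitz continuous. Then
\[
\int_\O\big(D(f_1)-D(f_0)\big)\cdot\nabla\zeta\dv{x}
=\int_0^1\!\!\int_\O(\dvg m)(f_t)\,q\cdot(\cof\nabla f_t)\nabla\zeta\dv{x}\dv{t}.
\]
Likewise, for maps on $S$,
\[
\alpha(f_1)-\alpha(f_0)=\int_0^1\!\!\int_S(\dvg m)(f_t)\,q\cdot\p_1f_t\times\p_2f_t\dv{x'}\dv{t}.
\]
Both formulas hold for any smooth $m$ that is bounded together with its gradient. \\
(b) If $q\in H^1_0(\O;\R^3)$ is possibly unbounded and, almost everywhere, $|f_t|\ge1$ for all $t\in[0,1]$, then $\int_\O(D(f_1)-D(f_0))\cdot\nabla\zeta\dv{x}=0$.
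\end{lemma}

\begin{proof}
(a) Let $\omega$ be the two-form associated with $m$, so that $d\omega=(\dvg m)\dv{y}$. For smooth data and compactly supported $q$, the formulas are Stokes' theorem for $f^*\omega\wedge d\zeta$ on $\O\times(0,1)$ and for $f^*\omega$ on $S\times(0,1)$. In general we approximate $p$ and $q$ in $H^1$ and almost everywhere, keeping $q$ bounded, and $\nabla\zeta$ boundedly almost everywhere. Dominated convergence then applies. \\
(b) Since $\dvg m=0$ for $|y|\ge s$, part~(a) proves the claim for the truncations $\min\{1,j/|q|\}\,q$. These converge to $q$ in $H^1$ as $j\to\infty$.
\end{proof}

We will repeatedly use the following fact. If $Q_j(x,\cdot)$ are quadratic forms whose coefficients are uniformly bounded and converge in measure to those of $Q$, and if $F_j\rightharpoonup F$ in $L^2$, then
\begin{equation}\label{eq:lsc}
\int_\O Q_j(F_j)\dv{x}=\int_\O Q(F)\dv{x}+\int_\O Q_j(F_j-F)\dv{x}+o(1).
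\end{equation}
To see this, expand $Q_j(F+(F_j-F))$ and note that $Q_j(F,\cdot)\to Q(F,\cdot)$ in $L^2$.

\subsection{Nodal operations}
The next lemma holds on arbitrary shape-regular meshes.

\begin{lemma}[Nodal operations]\label{la:nodal}
(a) Let $\Theta$ be a smooth function on $\overline\O\times\R^3$ with bounded first and second derivatives. If $f_h\in\cS^1$ and $f_h\to f$ in $H^1$ as $h\to0$, then $\cI_h\Theta(\cdot,f_h)\to\Theta(\cdot,f)$ in $H^1$. \\
(b) For every $f\in\cS^1$ and every union $\omega$ of elements there is $\widetilde f\in\cS^1$ with unit nodal values such that $\widetilde f(z)=Nf(z)$ at all nodes with $|f(z)|\ge1/2$, and $\|\nabla\widetilde f\|_{L^2(\omega)}\le C\|\nabla f\|_{L^2(\omega)}$. \\
(c) Every $u\in\cA$ is the limit in $H^1$ of a sequence $v_h\in\cA_h$.
\end{lemma}

\begin{proof}
(a) We have $\Theta(\cdot,f_h)\to\Theta(\cdot,f)$ in $H^1$. With $\gamma_h=1+|\nabla f_h|$, the interpolation error of $\Theta(\cdot,f_h)$ is pointwise bounded by $Ch\gamma_h$, and its gradient by $C\min\{1,h\gamma_h\}\gamma_h$. Both bounds tend to zero in $L^2$ because $\gamma_h^2$ is equi-integrable. \\
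(b) For $a\in B_{1/4}$ let $\Pi_a(y)=y/|y|$ if $|y|\ge1/2$. Otherwise let $\Pi_a(y)$ be twice the point at which the ray from $a$ through $y$ meets $\p B_{1/2}$. Then $|\nabla\Pi_a(y)|\le C/|y-a|$. For almost every $a$ this gives
\[
|\Pi_ay_1-\Pi_ay_0|^2\le C|y_1-y_0|^2\int_0^1|y_0+t(y_1-y_0)-a|^{-2}\dv{t},
\]
and the mean of the last integral over $a\in B_{1/4}$ is uniformly bounded. The Dirichlet integral over an element is comparable to its diameter times the sum of the squared differences along its edges. Hence $\widetilde f=\cI_h\Pi_af$ has the required properties for some $a$. \\
(c) Choose $f_h\in\cI_hg+\cS^1_0$ with $f_h\to u$ in $H^1$. Let $\omega_h$ be the union of the elements that have a node with $|f_h(z)|<1/2$. On each of them $|f_h|\le3/4$ or $h|\nabla f_h|\ge1/4$, so that $|\omega_h|\to0$. Let $v_h=\widetilde f_h$ be given by~(b) for $\omega_h$. Then $\|v_h\|_{H^1(\omega_h)}\to0$. Outside $\omega_h$ we have $v_h=\cI_h\Theta(f_h)$ for a smooth $\Theta$ that equals $y/|y|$ for $|y|\ge1/2$, and (a) applies.
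\end{proof}

\subsection{Uniform meshes}\label{sec:mesh}
Let $M\ge1$ and $H=Mk$, where $1/k$ and $1/H$ are integers. The \emph{uniform mesh of aspect ratio $M$} is obtained by dividing $\O$ into boxes of size $k\times k\times H$, and each box into the six tetrahedra that share its diagonal $(k,k,H)$. These meshes are weakly acute and, for fixed $M$, quasi-uniform. Constants may depend on $M$.

On each tetrahedron the partial derivatives of $v\in\cS^1$ are difference quotients along three axis-parallel edges. Summing over all axis-parallel edges $e=[z,z']$, with $\delta_ev=v(z)-v(z')$, we thus have
\begin{equation}\label{eq:edges}
(\nabla v,\nabla\phi)=\sum_ew_e\,\delta_ev\cdot\delta_e\phi,\quad w_e>0.
\end{equation}
For edges not contained in $\p\O$ the weight is $w_e=H$ if $e$ is horizontal and $w_e=H/M^2$ if $e$ is vertical. For $v\in\cA_h$ and a scalar function $\beta$ it follows that
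\begin{equation}\label{eq:normal}
(\nabla v,\nabla\cI_h[\beta v])=\frac12\sum_ew_e\big(\beta(z)+\beta(z')\big)|\delta_ev|^2.
\end{equation}
Unit vectors $\nu,\nu'$ satisfy $|\rho\nu-\rho'\nu'|^2=(\rho-\rho')^2+\rho\rho'|\nu-\nu'|^2$, and for $\rho,\rho'\ge1$ we have $\rho\rho'\ge1+(\rho-1)(\rho'-1)$. Therefore
\begin{equation}\label{eq:acute}
I(f)\ge I(N_hf)+I(f-N_hf)\quad\text{if }|f|\ge1\text{ at all nodes}.
\end{equation}

The \emph{layers} of $v\in\cA_h$ are the piecewise affine maps $v_\ell=v(\cdot,t_\ell)$ on $\overline S$, where $t_\ell=-1+\ell H$ and $0<\ell<2/H$. On the slab $|x_3-t_\ell|<H/2$ we define
\[
\overline v=v_\ell,\quad F_hv=[\p_1v_\ell,\ \p_2v_\ell,\ \p_3v].
\]
On the two remaining half slabs we set $\overline v=v$ and $F_hv=[0,0,\p_3v]$. By~\eqref{eq:edges},
\begin{equation}\label{eq:layers}
I(v)=\tfrac12\|F_hv\|^2+e_h,
\end{equation}
where $0\le e_h\le Ch$ depends only on the boundary values. Suppose that $v_h\in\cA_h$ and $v_h\rightharpoonup v$ in $H^1$. Then $v\in\cA$, since $0\le1-|v_h|\le h|\nabla v_h|$. From $\|\overline v_h-v_h\|\le H\|\p_3v_h\|$ we get $\overline v_h\to v$ and $F_hv_h\rightharpoonup\nabla v$ in $L^2$. By~\eqref{eq:layers}, $v_h\to v$ in $H^1$ if and only if $F_hv_h\to\nabla v$ in $L^2$.

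\subsection{Two lattice inequalities}\label{sec:lattice}
The first inequality concerns a mesh square through which a defect is passing.

\begin{lemma}[Quadrilaterals]\label{la:quad}
If the convex hull of the unit vectors $y_1,\dots,y_4$ contains the origin, then, with $y_5=y_1$,
\[
\sum_{i=1}^4(1-y_i\cdot y_{i+1})^2\ge4.
\]
\end{lemma}

\begin{proof}
Let $\theta_i\in[0,\pi]$ be the angle between $y_i$ and $y_{i+1}$. A closed spherical curve of length less than $2\pi$ lies in an open hemisphere~\cite{Horn71}, so $\sum_i\theta_i\ge2\pi$. The increasing function $f(\theta)=(1-\cos\theta)^2$ is convex on $[0,2\pi/3]$ and concave on $[2\pi/3,\pi]$. Since $f(5\pi/6)>3.48>1+2\pi/3$, it lies above its tangent $1+2(\theta-\pi/2)$ on $[0,5\pi/6]$. This proves the claim if all $\theta_i\le5\pi/6$.

Otherwise one term exceeds $3.48$, and the other three angles add up to at least $\pi$. They contribute at least $f(2\pi/3)=9/4$ if one of them exceeds $2\pi/3$, and at least $3f(\pi/3)=3/4$ if none does.
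\end{proof}

The second inequality bounds the capacity of such a square.

\begin{lemma}[Capacity of a square]\label{la:cap}
There is a finitely supported function $\eta:\Z^3\to[0,1]$ that equals $1$ on $\{0,1\}^2\times\{0\}$ and satisfies
\[
c_\eta=\sum_{e\ \mathrm{horizontal}}|\delta_e\eta|^2+\frac19\sum_{e\ \mathrm{vertical}}|\delta_e\eta|^2<4.
\]
\end{lemma}

\begin{proof}
The quadratic form has the Fourier symbol $4(a+b+\mu)$, where
\[
a=\sin^2(\xi_1/2),\quad b=\sin^2(\xi_2/2),\quad\mu=\tfrac19\sin^2(\xi_3/2).
\]
Let $\langle\cdot\rangle$ denote the mean over $\xi\in(-\pi,\pi)^3$. The indicator function $\chi$ of the four vertices has $|\widehat\chi|^2=16(1-a)(1-b)$. Let $\varphi$ be the potential of $\chi$, i.e., $\widehat\varphi=\widehat\chi/(4(a+b+\mu))$. By symmetry $\varphi$ takes the same value $\Gamma$ at the four vertices, and Parseval's identity gives
\[
\Gamma=\Big\langle\frac{(1-a)(1-b)}{a+b+\mu}\Big\rangle
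=\Big\langle\frac{1+\mu}{a+b+\mu}\Big\rangle-1+\Big\langle\frac{ab}{a+b+\mu}\Big\rangle.
\]
The function $\varphi/\Gamma$ has energy $4/\Gamma$. Since the reciprocal of the symbol is integrable, it can be approximated in energy and pointwise by finitely supported functions. After rescaling these and truncating them to $[0,1]$, it suffices to show that $\Gamma>1$.

We use two classical values for the planar random walk; cf.~\cite{Spit76}. First, its potential kernel at $(1,1)$ is $\langle(2a+2b-4ab)/(a+b)\rangle=4/\pi$. Together with $4ab\le(a+b)^2$ this gives
\[
\Big\langle\frac{ab}{a+b+\mu}\Big\rangle\ge\frac12-\frac1\pi-\frac{\langle\mu\rangle}4.
\]
Second, the mean of $(1+\mu)/(a+b+\mu)$ over $(\xi_1,\xi_2)$ is $\frac2\pi K$, where $K$ is the complete elliptic integral of the first kind with modulus $1/(1+\mu)$. The complementary modulus $\sigma$ satisfies $\sigma^2=\mu(2+\mu)/(1+\mu)^2$. The expansion~\cite[19.12.1]{DLMF} has positive terms, so
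\[
K\ge\lambda+\tfrac14\sigma^2(\lambda-1),\quad\lambda=\log(4/\sigma).
\]
For $0<\mu\le1/9$ we have $\sigma^2\ge1.7\mu$ and
\[
2\lambda=\log\frac8\mu+\log\frac{(1+\mu)^2}{1+\mu/2}\ge\log\frac8\mu+\frac32\mu-\mu^2\ge\log\frac8\mu+1.38\mu.
\]
In particular $\lambda\ge\frac12\log72>2.1$, and hence $2K\ge\log(8/\mu)+2.3\mu$. Finally, $\langle\mu\rangle=1/18$ and $\langle\log(8/\mu)\rangle=\log288$, so that
\[
\Gamma\ge\frac{\log288-1}\pi-\frac12+\frac1{18}\Big(\frac{2.3}\pi-\frac14\Big)>0.984+0.026>1.\qedhere
\]
\end{proof}

By Lemma~\ref{la:quad} and compactness we can now fix $s\in(0,1/6)$ such that
\begin{equation}\label{eq:s}
\sum_{i=1}^4(1-y_i\cdot y_{i+1})^2\ge\frac{4+c_\eta}2
\end{equation}
whenever the convex hull of the unit vectors $y_i$ meets $\overline B_{3s}$.

\section{Main results}\label{sec:main}
All statements in this section apply to the three schemes of Algorithm~\ref{alg}.

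\subsection{Conservation of defects}
We first show that the discrete time steps can be filled in without entering the unit ball or raising the energy.

\begin{proposition}[Connecting path]\label{prop:path}
The iterates $u^0,u^1,\dots$ lie on a polygonal path in $u^0+H^1_0(\O;\R^3)$ all of whose points $f$ satisfy $|f|\ge1$ almost everywhere and $I(f)\le I(u^0)$. Moreover, $|y^n|\ge1$. The same holds for the fully discrete schemes, with the length bounds at the nodes. For the energy bound of the fully discrete projected scheme we assume a uniform mesh.
\end{proposition}

\begin{proof}
In an Euler step, $q^n\cdot u^{n-1}=0$ gives $|u^{n-1}+tq^n|\ge|u^{n-1}|$. Testing with $q^n$ gives $I(u^{n-1}+q^n)\le I(u^{n-1})$, and $I$ is convex. In the projected scheme we append the segment from $f=u^{n-1}+q^n$ to $Nf$ or $N_hf$. It stays outside the open unit ball, and the energy at its end is at most $I(f)$; cf.~\eqref{eq:acute}.

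For the BDF2 scheme we use the segments from $u^{n-1}$ to $p^n$ and from $p^n$ to $u^n$. Assume inductively that $|u^{n-1}|\ge|u^{n-2}|\ge1$, and write $a=u^{n-1}$ and $d=u^{n-1}-u^{n-2}$. Then $2a\cdot d\ge|d|^2$, so $|a+td|\ge|a|$ for $t\ge0$. This covers $y^n=a+d$ and the segment from $a$ to $p^n=a+d/3$. With $B=(4a\cdot d+|d|^2)/3\ge0$ we have $p^n\cdot y^n=|a|^2+B$ and
\[
(p^n\cdot y^n)^2-|a|^2|y^n|^2=\tfrac13|a|^2\big(2a\cdot d-|d|^2\big)+B^2\ge0.
\]
Since $q^n\cdot y^n=0$, it follows that $|p^n+tq^n|\ge p^n\cdot y^n/|y^n|\ge|a|$. This covers the second segment and completes the induction.

For the energy bound let $z^n=(3u^n-u^{n-1})/2$ and
\[
E^n=I(z^n)+\tfrac14I(u^n-u^{n-1}).
\]
This is the BDF2 energy, which is nonincreasing for $n\ge1$; cf.~\cite[Prop.~3.2]{ABP}. The first step gives $(\nabla u^1,\nabla q^1)\le0$, and hence
\[
E^1\le I(u^1)+\tfrac12I(q^1)\le I(u^0).
\]
Thus $I(z^n)\le I(u^0)$ for all $n\ge1$. We have $u^n=(u^{n-1}+2z^n)/3$ and $p^{n+1}=(u^n+2z^n)/3$, so the claim follows by convexity and induction.
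\end{proof}

\begin{theorem}[Conservation of defects]\label{thm:cons}
Let $u^0\in\cA$. \\
(a) For all $n$ we have $L(u^0,Nu^n)=0$. In particular, $\dvg D(Nu^n)=\dvg D(u^0)$. \\
(b) Let $v$ be a weak limit in $H^1$ of maps $Nu^n$, where $n$, $\tau$ and $(\cdot,\cdot)_\star$ may vary along the sequence. Then
\[
I(v)+4\pi L(u^0,v)\le I(u^0).
\]
(c) Fix $\tau$ and $(\cdot,\cdot)_\star$. On any shape-regular sequence of meshes with $h\to0$, let $u_h^0\in\cA_h$ converge to $u^0$ in $H^1$. Then $u_h^n\to u^n$ in $H^1$ for every $n$.
\end{theorem}

\begin{proof}
(a) We apply Lemma~\ref{la:var}(b) to each segment of the connecting path. \\
(b) Let $|\nabla\zeta|\le1$. By~\eqref{eq:cof} and~\eqref{eq:lsc}, the functional $I(v)+\int_\O D(v)\cdot\nabla\zeta\dv{x}$ is weakly lower semicontinuous on $\cA$. By~(a) and $I(Nu^n)\le I(u^n)\le I(u^0)$, its value at $Nu^n$ is at most its value at $u^0$. Passing to the limit and taking the supremum over $\zeta$ proves the inequality. \\
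(c) We argue by induction, so that $y_h^n\to y=y^n$ and $p_h^n\to p^n$ in $H^1$. The updates $q_h^n$ are bounded in $H^1_0$. Their weak limits belong to $\cF[y]$, since the nodal orthogonality implies
\[
\|q_h^n\cdot y_h^n\|_{L^1}\le Ch^2\|\nabla q_h^n\|\,\|\nabla y_h^n\|.
\]
Let $P$ be a smooth matrix function such that $P(\nu)$ is the orthogonal projection onto $\nu^\perp$ for $|\nu|\ge1$. For $\phi\in C_c^\infty(\O;\R^3)$ the fields $\cI_h[P(y_h^n)\phi]$ are admissible test functions. They converge to $P(y)\phi$ in $H^1$ by Lemma~\ref{la:nodal}(a).

The fields $P(y)\phi$ are dense in $\cF[y]$. Indeed, bounded fields are dense by truncation. A bounded $q\in\cF[y]$ is a limit, in $H^1$ and almost everywhere, of uniformly bounded $\phi_j\in C_c^\infty$, and then $P(y)\phi_j\to q$ in $H^1$ by dominated convergence.

Hence $q_h^n\rightharpoonup q^n$. Testing the discrete equation with $q_h^n$ shows that the energy norms converge, so the convergence is strong. A nodal normalization preserves it by Lemma~\ref{la:nodal}(a).
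\end{proof}

If the iteration is stopped after a bounded number of steps, e.g., when $n\tau\ge T$, then by~(a) and~(c) every accumulation point of its output as $h\to0$ has exactly the defects of $u^0$.

\begin{remark}[Displaced defects]\label{rem:shift}
For a diffeomorphism $\Psi$ of $\O$ that is the identity near $\p\O$, a change of variables gives
\begin{equation}\label{eq:cov}
\int_\O D(u\circ\Psi^{-1})\cdot\nabla\zeta\dv{x}=\int_\O D(u)\cdot\nabla(\zeta\circ\Psi)\dv{x}.
\end{equation}
Let $u$ be a minimizer with a defect at $a$. Let $\chi$ be a cutoff function with $\chi(a)=1$ whose support contains no other defect, and set $u^0=u\circ(\id+\chi b)^{-1}$ for small $b\in\R^3$. Then $L(u,u^0)=|b|$ by~\eqref{eq:cov}. Moreover $I(u^0)\le I(u)+C|b|^2$, because $I(u^0)$ is a smooth function of $b$ with a minimum at $b=0$. Every limit $v$ in~(b) thus satisfies $L(u^0,v)\le C|b|^2$ and $L(u,v)\ge|b|-C|b|^2$.
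\end{remark}

\subsection{Stable pinning}
For $|\kappa|\le1/2$ we let $\cM_\kappa$ be the set of minimizers in $\cA$ of
\[
G_\kappa(v)=I(v)-\kappa\int_\O D_3(v)\dv{x}.
\]
The second term is the potential of a constant vertical force on the defects. We make the following assumption on the boundary data.
\begin{itemize}
\item[(S)] Every minimizer of $I$ in $\cA$ has a singular point in $\O$ and is of class $W^{1,3}$ near $\p\O$.
\end{itemize}
Regularity near the boundary is automatic for smooth domains and data~\cite{SchUhl83}; it is assumed here because the cube has edges. Example~\ref{ex:restr} verifies~(S) for a large class of data that includes $x/|x|$.

\begin{theorem}[Stable pinning]\label{thm:pin}
Assume~(S) and consider the uniform meshes of a fixed aspect ratio $M\ge3$. There are $\kappa_1,c_b>0$ such that the following holds for $0<|\kappa|\le\kappa_1$. \\
(a) The set $\cM_\kappa$ is nonempty and compact in $H^1$. Its elements are weakly harmonic, none of them is stationary, and $\min_{\cM_\kappa}I>\min_\cA I$. These sets are disjoint for different values of $\kappa$. \\
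(b) For all sufficiently small $h$ there are a local minimizer $u_h$ of $I$ in $\cA_h$ and a relatively open set $W_h\subset\cA_h$, containing all $v\in\cA_h$ with $\|\nabla(v-u_h)\|\le ch^{1/2}$, such that
\[
\sup_{v\in W_h}\dist_{H^1}(v,\cM_\kappa)\to0\quad\text{as }h\to0.
\]
Every continuous path in $\cA_h$ that starts at $u_h$ and leaves $W_h$, or reaches a lower energy, contains a point with energy at least $I(u_h)+c_bh$. \\
(c) If $u_h^0\in W_h$, then for all $n$, all step sizes and all inner products the iterates satisfy $N_hu_h^n\in W_h$ and $I(u_h^n-N_hu_h^n)\le c_bh$. In particular,
\[
\sup_n\dist_{H^1}(u_h^n,\cM_\kappa)\to0\quad\text{as }h\to0.
\]
\end{theorem}

We will obtain $u_h$ as a global minimizer in $\cA_h$ of
\[
G_{\kappa,h}(v)=I(v)-\kappa H\sum_\ell\alpha(v_\ell).
\]
By Lemma~\ref{la:var}(a), the difference $G_{\kappa,h}-I$ is locally constant on the open set
\[
U_h=\{v\in\cA_h:|v_\ell|>s\text{ on }\overline S\text{ for all }\ell\}.
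\]
We therefore have to show that minimizers and almost minimizers of $G_{\kappa,h}$ belong to $U_h$. To treat both at once we add a reward for leaving $U_h$. Let $0\le\psi\le1$ be smooth with $\psi(y)=1$ for $|y|\le2s$ and $\psi(y)=0$ for $|y|\ge3s$, and set
\[
B_h(v)=H\sum_\ell\int_S\psi(v_\ell)|\nabla v_\ell|^2\dv{x'},\quad
J_h=G_{\kappa,h}-\kappa_0B_h.
\]
Here $|\kappa|\le\kappa_0$, and $\kappa_0\le1/2$ is a small constant that does not depend on $g$.

Each triangle of a layer is the bottom face of one tetrahedron. Hence $I-J_h=\sum_TR_T$, where $R_T(v)$ depends only on $v|_T$, and
\begin{equation}\label{eq:small}
|R_T(v)|\le C\kappa_0\int_T|\nabla v|^2\dv{x}\le\frac14\int_T|\nabla v|^2\dv{x}
\end{equation}
if $\kappa_0$ is small. We also require that the quadratic form
\[
Q(y;F)=\tfrac12|F|^2-\kappa\,m(y)\cdot F_1\times F_2-\kappa_0\psi(y)\big(|F_1|^2+|F_2|^2\big)
\]
satisfies $Q(y;F)\ge|F|^2/4$ for all $y$. Finally, on a triangle on which $|v_\ell|\le3s$ somewhere we have $|\nabla v_\ell|\ge c/k$. With Lemma~\ref{la:var}(a) and an inverse estimate for $q$, this shows that
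\begin{equation}\label{eq:first}
|(I-J_h)'(v)[q]|\le C\|q\|_{L^\infty}\int_{\operatorname{supp}q}|\nabla v|^2\dv{x}\quad\text{for }v\in\cA_h,\ q\in\cS^1_0.
\end{equation}

\begin{proposition}[Limits]\label{prop:limit}
(a) Every minimizing sequence for $G_\kappa$ in $\cA$ has a subsequence that converges in $H^1$ to an element of $\cM_\kappa$. \\
(b) We have $\min_{\cA_h}J_h\to\min_\cA G_\kappa$. Every sequence $v_h\in\cA_h$ with $J_h(v_h)\to\min_\cA G_\kappa$ has a subsequence that converges in $H^1$ to an element of $\cM_\kappa$. The same holds for $G_{\kappa,h}$ in place of $J_h$.
\end{proposition}

\begin{proof}
(a) By~\eqref{eq:cof}, the integrand of $G_\kappa$ is a quadratic form in $\nabla v$ that is bounded from below by $|\nabla v|^2/4$. The claim follows from~\eqref{eq:lsc}. \\
(b) By~\eqref{eq:layers} we have $J_h(v)=\int_\O Q(\overline v;F_hv)\dv{x}+e_h$. If $v_h\rightharpoonup v$, then the coefficients of $Q(\overline v_h;\cdot)$ converge in measure to those of the integrand of $G_\kappa(v)$. Hence~\eqref{eq:lsc} gives
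\[
J_h(v_h)=G_\kappa(v)+\int_\O Q(\overline v_h;F_hv_h-\nabla v)\dv{x}+o(1).
\]
The sequences of Lemma~\ref{la:nodal}(c) show that $\limsup\min J_h\le\min G_\kappa$. The remaining assertions follow from $Q\ge|F|^2/4$. The argument is unchanged if $\psi$ is replaced by zero.
\end{proof}

The next proposition is the key step.

\begin{proposition}[No defects in mesh planes]\label{prop:interior}
Let $M\ge3$. There are $\kappa_0,\varrho>0$, independent of $g$, such that for $|\kappa|\le\kappa_0$ every minimizer $v$ of $J_h$ in $\cA_h$ satisfies $|v_\ell(x')|>3s$ at all points $(x',t_\ell)$ whose distance from $\p\O$ is at least $\varrho h$.
\end{proposition}

\begin{proof}
Suppose that $|v_\ell(x')|\le3s$. Then the nodal values at the vertices of a mesh square containing $x'$ satisfy~\eqref{eq:s}. We regard $\eta$ from Lemma~\ref{la:cap} as a nodal function that equals $1$ on this square. For $\varrho$ large it vanishes on $\p\O$. With the unit coordinate vectors $\mathbf e_i$ and $P(z)=\id-v(z)\otimes v(z)$ we define
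\[
\phi_i(z)=\eta(z)P(z)\mathbf e_i,\quad v^{i,t}=N_h(v+t\phi_i)\in\cA_h,\quad i=1,2,3.
\]
At the nodes we have $v^{i,t}=v+t\phi_i-\frac12t^2|\phi_i|^2v+O(|t|^3)$. For an edge $e=[z,z']$ let $c_e=v(z)\cdot v(z')$, so that $I(v)=\sum_ew_e(1-c_e)$. Then
\begin{multline*}
I(v^{i,t})+I(v^{i,-t})-2I(v)\\
=t^2\sum_ew_e\Big[c_e\big(|\phi_i(z)|^2+|\phi_i(z')|^2\big)-2\phi_i(z)\cdot\phi_i(z')\Big]+O(H|t|^3).
\end{multline*}
We sum over $i$ and use $\operatorname{tr}P(z)=2$ and $\operatorname{tr}(P(z)P(z'))=1+c_e^2$. The coefficient of $t^2$ becomes
\[
2\sum_ew_e\Big[c_e|\delta_e\eta|^2-(1-c_e)^2\eta(z)\eta(z')\Big].
\]
Since $c_e\le1$ and $M\ge3$, the first terms in the brackets add up to at most $Hc_\eta$. The second terms are nonnegative, and by~\eqref{eq:s} the four edges of the square contribute at least $H(4+c_\eta)/2$. Thus
\[
\sum_{i=1}^3\big[I(v^{i,t})+I(v^{i,-t})-2I(v)\big]\le-(4-c_\eta)Ht^2+CH|t|^3.
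\]
For a fixed small $t$, one of the six competitors therefore has an energy of at most $I(v)-c_1H$, with an absolute constant $c_1>0$. It differs from $v$ on a bounded number of elements, so by~\eqref{eq:small} it changes $I-J_h$ by at most $C\kappa_0H$. This contradicts the minimality of $v$ if $C\kappa_0<c_1$.
\end{proof}

Near the boundary we use a small-energy argument instead. For $w\in H^1_0(\O;\R^3)$, extended by zero, let
\[
\Phi(w;x,r)=\frac1r\int_{B_r(x)}|\nabla w|^2\dv{x}+r.
\]

\begin{proposition}[Small energy]\label{prop:eps}
There are $\veps,\Lambda>0$, depending only on $M$ and $g$, with the following property. If $|\kappa|\le\kappa_0$, $v$ minimizes $J_h$ in $\cA_h$, and $\Phi(v-\cI_hg;x,r)\le\veps$ for some $x\in\overline\O$ and $r\ge\Lambda h$, then $|v(x)|\ge1/2$.
\end{proposition}

\begin{proof}
Let $w=v-\cI_hg$. We abbreviate $\Phi(r)=\Phi(w;x,r)$ and $B_r=B_r(x)$.

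(i) We first show that for $r\ge h$ and all $a\in\R^3$,
\begin{equation}\label{eq:cacc}
\int_{B_r}|\nabla w|^2\dv{x}\le\frac{C}{r^2}A+Cr^3,\quad A=\int_{B_{4r}}|w-a|^2\dv{x}.
\end{equation}
If $B_{2r}\not\subset\O$, then $w$ vanishes on a fixed fraction of $B_{4r}$. In this case it suffices to treat $a=0$, and we do so.

Let $r\le\rho<\rho'\le2r$ and $E(\rho)=\int_{B_\rho}|\nabla w|^2\dv{x}$. If $\rho'-\rho\ge4h$, choose a cutoff function $\chi$ with $\chi=1$ on $B_{\rho+h}$, $\chi=0$ outside $B_{\rho'-h}$, and $|\nabla\chi|\le C/(\rho'-\rho)$. The function
\[
f=v-\cI_h[\chi(w-a)]
\]
equals $v$ on $\p\O$ and outside the union $\omega$ of the elements contained in $\overline B_{\rho'}$. It equals $\cI_hg+a$ on the elements that meet $B_\rho$. Lemma~\ref{la:nodal}(b) gives a competitor $\widetilde f\in\cA_h$ with $\widetilde f=v$ outside $\omega$. Minimality and~\eqref{eq:small} imply
\[
\|\nabla v\|_{L^2(\omega)}^2\le3\|\nabla\widetilde f\|_{L^2(\omega)}^2\le C\|\nabla f\|_{L^2(\omega)}^2,
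\]
and hence
\[
E(\rho)\le C\big(E(\rho')-E(\rho)\big)+C(\rho'-\rho)^{-2}A+Cr^3.
\]
If $\rho'-\rho<4h$, the same bound follows from an inverse estimate. We add $CE(\rho)$ to both sides and apply the iteration lemma~\cite[Ch.~V, Lemma~3.1]{Giaq83} to obtain~\eqref{eq:cacc}.

(ii) We claim that there are $\theta\in(0,1/8)$, $\veps_0>0$ and $\Lambda\ge1/\theta$ such that $r\ge\Lambda h$ and $\Phi(r)\le\veps_0$ imply $\Phi(\theta r)\le\Phi(r)/2$. Suppose that for a given $\theta$ there are counterexamples with $\sigma_j^2=\Phi(r_j)\to0$ and $h_j/r_j\to0$. Note that $r_j\le\sigma_j^2$. Define
\[
f_j(y)=\big(w_j(x_j+r_jy)-a_j\big)/\sigma_j
\]
on the unit ball, with $a_j$ chosen so that $f_j$ has mean zero. Along a subsequence, $f_j\to f$ weakly in $H^1$ and strongly in $L^2$, with $\|\nabla f\|\le1$. The sets $(\O-x_j)/r_j$ converge locally to $\R^3$ or to an intersection of coordinate half-spaces. We call the limit $\O_\infty$; outside it $f$ is constant.

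Let $\phi$ be smooth with compact support in the part of the unit ball that lies in $\O_\infty$, and set $\phi_j=\phi((\cdot-x_j)/r_j)$. We test the Euler--Lagrange equation for $J_h$ with $\cI_h[\phi_j-(v_j\cdot\phi_j)v_j]$. By~\eqref{eq:normal} and~\eqref{eq:first},
\[
|(\nabla v_j,\nabla\cI_h\phi_j)|\le C\int_{B_{r_j}(x_j)\cap\O}|\nabla v_j|^2\dv{x}\le Cr_j\sigma_j^2.
\]
Also $|(\nabla\cI_hg,\nabla\cI_h\phi_j)|\le Cr_j^2$. Dividing by $r_j\sigma_j$ and passing to the limit shows that $f$ is harmonic in $\O_\infty$. By the interior and boundary estimates for harmonic functions in convex domains, $f$ is Lipschitz continuous on the ball of radius $1/2$ with an absolute constant. Now~\eqref{eq:cacc} yields
\[
\limsup_j\Phi(\theta r_j)/\sigma_j^2\le C\theta^{-3}\int_{|y|<4\theta}|f-f(0)|^2\dv{y}+\theta\le C\theta^2+\theta.
\]
For small $\theta$ this is less than $1/2$, which is a contradiction.

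(iii) Let $\Phi(r)\le\veps\le\veps_0$. Iterating~(ii), we find $r'\in[h,\Lambda h)$ with $\Phi(r')\le\veps$. On an element containing $x$ this gives $h^2|\nabla w|^2\le C\Lambda\veps$, while $h|\nabla\cI_hg|\le Ch\le C\veps$. Thus $1-|v(x)|\le h|\nabla v|\le1/2$ if $\veps$ is small.
\end{proof}

\begin{proposition}[Energy barrier]\label{prop:barrier}
Let $M\ge3$ and $|\kappa|\le\kappa_0$. Assume that for every $u\in\cM_\kappa$ there is an $r>0$ with
\begin{equation}\label{eq:bdry}
\sup_{x\in\p\O}\Phi(u-g;x,r)<\veps/2.
\end{equation}
Then assertions (b) and (c) of Theorem~\ref{thm:pin} hold, with $c_b>0$ depending only on $M$.
\end{proposition}

\begin{proof}
(i) For small $h$, every minimizer $v$ of $J_h$ satisfies $|v_\ell|>3s$ on $\overline S$ for all $\ell$. Otherwise Proposition~\ref{prop:limit} provides counterexamples $v_h$ that converge in $H^1$ to some $u\in\cM_\kappa$. With $r$ from~\eqref{eq:bdry}, we then have $\Phi(v_h-\cI_hg;x,r/2)\le\veps$ for small $h$ and all $x$ within distance $r/2$ of $\p\O$. Proposition~\ref{prop:eps} covers these points and Proposition~\ref{prop:interior} covers all others, which is a contradiction.

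Thus $B_h$ vanishes at the minimizers of $J_h$. Since $J_h\le G_{\kappa,h}$, the two functionals have the same minimum $\mu_h$ and the same minimizers. In particular,
\[
G_{\kappa,h}(v)\ge\mu_h+\kappa_0B_h(v)\quad\text{for all }v\in\cA_h.
\]
If $v\notin U_h$, then on a fixed fraction of some triangle we have $|v_\ell|\le2s$ and $|\nabla v_\ell|\ge c/k$. Hence $\kappa_0B_h(v)\ge c_bh$ for some $c_b>0$, and so
\[
W_h=\{v\in\cA_h:G_{\kappa,h}(v)<\mu_h+c_bh\}\subset U_h.
\]
By Proposition~\ref{prop:limit}, the distance from $\cM_\kappa$ tends to zero uniformly on $W_h$.

(ii) Let $\gamma$ be a continuous path in $\cA_h$ with $\gamma(0)\in W_h$ and
\begin{equation}\label{eq:trap}
I(\gamma(t))-I(\gamma(0))<\mu_h+c_bh-G_{\kappa,h}(\gamma(0))\quad\text{for all }t.
\end{equation}
Up to and including a first exit time $t_*$ from $W_h$, the difference $G_{\kappa,h}-I$ is constant along $\gamma$. Then~\eqref{eq:trap} gives $\gamma(t_*)\in W_h$, which is impossible. So $\gamma$ stays in $W_h$, and $G_{\kappa,h}-I$ is constant along it.

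Let $u_h$ be a minimizer of $G_{\kappa,h}$ and take $\gamma(0)=u_h$. It follows that a path with energy below $I(u_h)+c_bh$ stays in $W_h$ and has energy at least $I(u_h)$. This is the barrier property, and it shows that $u_h$ is a local minimizer of $I$.

Next let $v\in\cA_h$, and assume that $d=v-u_h$ satisfies $\|\nabla d\|\le ch^{1/2}$ with $c$ small. An inverse estimate gives $\|d\|_{L^\infty}<2s$. By~(i) and Lemma~\ref{la:var}(a), the layers of $v$ and $u_h$ have the same signed areas. Since $u_h$ is critical for $I$ and $u_h\cdot d=-|d|^2/2$ at the nodes, \eqref{eq:normal} shows that $(\nabla u_h,\nabla d)\le0$. Therefore
\[
G_{\kappa,h}(v)-\mu_h=I(v)-I(u_h)\le I(d)<c_bh,
\]
i.e., $v\in W_h$. This proves~(b).

(iii) Let $u_h^0\in W_h$. We apply $N_h$ to the path of Proposition~\ref{prop:path}. By~\eqref{eq:acute} the result is a continuous path in $\cA_h$ with energy at most $I(u_h^0)$, so~\eqref{eq:trap} holds. Hence $N_hu_h^n\in W_h$. Using~\eqref{eq:acute} again, we get
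\[
I(u_h^n-N_hu_h^n)\le I(u_h^0)-I(N_hu_h^n)=G_{\kappa,h}(u_h^0)-G_{\kappa,h}(N_hu_h^n)\le c_bh.
\]
This proves~(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pin}]
By Proposition~\ref{prop:limit}(a), $\cM_\kappa$ is nonempty and compact. Every $u\in\cM_0$ satisfies~\eqref{eq:bdry} for small $r$, by~(S) and H\"older's inequality. It also satisfies $\dvg D(u)\ne0$, because it has an isolated singularity of degree $\pm1$. Both properties are open in $H^1$.

If $\kappa_j\to0$ and $u_j\in\cM_{\kappa_j}$, then $(u_j)$ is a minimizing sequence for $I$ and accumulates in $H^1$ at $\cM_0$. So there is $\kappa_1\in(0,\kappa_0]$ such that both properties hold on $\cM_\kappa$ for $|\kappa|\le\kappa_1$. Proposition~\ref{prop:barrier} now gives~(b) and~(c).

To prove~(a), let $u\in\cM_\kappa$ and $\phi\in\cF[u]$. By Lemma~\ref{la:var}(b), $u$ and $N(u+t\phi)$ have the same integral of $D_3$. Thus
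\[
I(u)\le I(N(u+t\phi))\le I(u+t\phi)
\]
for all $t$, and $u$ is weakly harmonic. For $u_t=u\circ(\id+t\xi)^{-1}$, the minimality of $G_\kappa(u)$ and~\eqref{eq:cov} with $\zeta=x_3$ give
\[
\frac{d}{dt}\Big|_{t=0}I(u_t)=\kappa\int_\O D(u)\cdot\nabla\xi_3\dv{x}.
\]
Since $\dvg D(u)\ne0$, this identity determines $\kappa$, so the sets $\cM_\kappa$ are disjoint. For $\kappa\ne0$ it shows that $u$ is not stationary, and hence not a minimizer of $I$. The energy gap follows from compactness.
\end{proof}

\begin{remark}
Theorem~\ref{thm:pin}(b) concerns the discretization and not a particular solver. It implies that the number of local minimizers of $I$ in $\cA_h$ tends to infinity as $h\to0$. The proof of~(c) applies to every method whose iterates are connected by a path in $\cA_h$ on which the energy does not exceed its initial value.
\end{remark}

\subsection{Cubic meshes}
We finally consider $M=1$ and the boundary values of $u_*(x)=x/|x|$, which is the unique minimizer; cf.~\cite{BCL86} and Example~\ref{ex:restr}. For small $b>0$ and a radial function $\chi\in C_c^\infty(B_{1/2})$ with $\chi=1$ near $0$, let
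\[
u^0=u_*\circ(\id+b\chi\mathbf e_3)^{-1}.
\]
This map has its defect at $b\mathbf e_3$ and equals $\sgn(x_3-b)\mathbf e_3$ on the vertical axis. We start from $u_h^0=\cI_hu^0$, using the value $\mathbf e_3$ if the defect is a node. For $v\in\cA$, the heights at which $v$ has changed its direction on the axis form the set
\[
Z(v)=\Big\{t\in(-1,1):\liminf_{r\to0}\frac{\sgn(t-b)}{\pi r^2}\int_{|x'|<r}v_3(x',t)\dv{x'}<0\Big\}.
\]
For the minimizer we have $Z(u_*)=(0,b)$.

\begin{theorem}[Pinning on cubic meshes]\label{thm:cube}
Let $(\cdot,\cdot)_\star$ be the $H^1_0$ inner product or the mass-lumped $L^2$ inner product. Let $v$ be a weak limit in $H^1$ of maps $N_hu_h^n$, where $h\to0$ while $n$ and $\tau$ vary arbitrarily. Then, with an absolute constant $c_0>0$,
\[
I(v)+c_0|Z(v)|\le I(u^0),
\]
and hence $|Z(v)|\le Cb^2$. For every sufficiently small $b>0$ there is $c(b)>0$ such that $I(u_h^n)\ge I(u_*)+c(b)$ for all small $h$ and all $\tau$ and $n$.
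\end{theorem}

\begin{proof}
Let $O=\operatorname{diag}(-1,-1,1)$. By~\eqref{eq:edges}, the linear problems of the algorithm are invariant under the transformation $f(z)\mapsto Of(Oz)$ of nodal values. So is $u_h^0$, and by uniqueness so are all updates and iterates. At a node on the axis, $q^n$ and $y^n\ne0$ are therefore both parallel to $\mathbf e_3$. Since they are orthogonal, $q^n=0$ there. The values on the axis thus never change.

Let $v_h=N_hu_h^n\rightharpoonup v$. Along a subsequence, the layers $f_h=\overline v_h(\cdot,t)$ converge to $v(\cdot,t)$ in $L^2(S)$ for almost every $t$. Fix such a $t\ne b$. For small $h$ we have $f_h(0)=\sgn(t-b)\mathbf e_3$ and $f_h(-x')=Of_h(x')$. The mean of $f_h$ over any disk centered at $0$ is thus a multiple of $\mathbf e_3$.

If $t\in Z(v)$, there are arbitrarily small $r$ such that, for small $h$, the mean over the disk of radius $r$ points in the direction opposite to $f_h(0)$. By continuity the mean vanishes for some radius $\rho<r$. We have $|f_h|\ge1/2$ within distance $k/6$ of every node, and hence on a fixed fraction of that disk. Poincar\'e's inequality, which is scale invariant in two dimensions, gives
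\[
\frac12\int_{|x'|<r}|\nabla f_h|^2\dv{x'}\ge c\rho^{-2}\int_{|x'|<\rho}|f_h|^2\dv{x'}\ge c_0.
\]
We use lower semicontinuity outside the disk and let $r\to0$. This shows, for almost every $t$, that
\[
\liminf_{h\to0}\frac12\int_S|\nabla f_h|^2\dv{x'}\ge\frac12\int_S|\nabla v(\cdot,t)|^2\dv{x'}+c_0\mathbf 1_{Z(v)}(t).
\]
Fatou's lemma, \eqref{eq:layers} and the lower semicontinuity of $\|\p_3v_h\|$ yield
\[
I(v)+c_0|Z(v)|\le\liminf_{h\to0}I(v_h).
\]
By Proposition~\ref{prop:path} and~\eqref{eq:acute}, $I(v_h)\le I(u_h^n)\le I(u_h^0)$. Moreover $u_h^0\to u^0$ in $H^1$. Indeed, the elements near the defect contribute $O(h)$ to the squared error, and elsewhere $|\nabla^2u^0|\le C|x-b\mathbf e_3|^{-2}$. This proves the asserted inequality, and $|Z(v)|\le Cb^2$ follows as in Remark~\ref{rem:shift}.

If the last assertion failed, some limit $v$ would be a minimizer. Then $v=u_*$ and $b\le Cb^2$, which is false for small $b$.
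\end{proof}

\section{Examples}\label{sec:ex}
The first example shows that Theorem~\ref{thm:pin} applies around any defect of any minimizer.

\begin{example}[Restrictions of minimizers]\label{ex:restr}
Let $u$ be a minimizing harmonic map on a ball containing $\overline\O$, with at least one singular point in $\O$ and none on $\p\O$, e.g., $u=u_*$. Let $g=u$ on $\p\O$. Then (S) holds.
\end{example}

To see this we follow~\cite{AlmLie88} and extend any minimizer in $\cA$ by $u$. The result is a minimizer on the ball, and is thus analytic outside a discrete set. It agrees with $u$ on an open set, and therefore everywhere.

In the second example the spurious limit is explicit.

\begin{example}[An unbalanced defect]\label{ex:moebius}
Let $0<\kappa\le\kappa_0$, and let $X:S^2\to S^2$ be the conformal dilation that fixes $\pm\mathbf e_3$ and has mean value $\kappa\mathbf e_3$. Set $u_\kappa(x)=X^{-1}(x/|x|)$ and $g=u_\kappa$ on $\p\O$. Then $\cM_\kappa=\{u_\kappa\}$.
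\end{example}

We verify this with a variant of the null Lagrangian of~\cite{Lin87}. Each component of $X-\kappa\mathbf e_3$ has mean zero on $S^2$. It is therefore the normal component of a smooth, compactly supported, divergence-free field on $\R^3$. Lemma~\ref{la:var}(a), applied to these fields with $\zeta=x_i$, shows that $\int_\O(X(v)-\kappa\mathbf e_3)\cdot D(v)\dv{x}$ is constant on $\cA$. Hence
\[
G_\kappa(v)=\int_\O\Big(\frac12|\nabla v|^2-X(v)\cdot D(v)\Big)\dv{x}+\text{const}.
\]
The integrand is nonnegative by~\eqref{eq:cof}. By conformality it vanishes if and only if $V=X\circ v$ satisfies $\frac12|\nabla V|^2=V\cdot D(V)$, which is the case for $V=u_*$. Conversely, the same formula with $X=\id$ and $\kappa=0$ shows that any such $V$ minimizes $I$ for the boundary values of $u_*$. So $V=u_*$ and $v=u_\kappa$.

The map $u_\kappa$ is smooth near $\p\O$, so Proposition~\ref{prop:barrier} applies. On the uniform meshes with $M\ge3$ there are thus discrete local minimizers that converge in $H^1$ to $u_\kappa$. All iterations started in $W_h$ converge to $u_\kappa$ as $h\to0$, uniformly in $\tau$ and $n$. Yet moving the defect of $u_\kappa$ upwards by $b$ lowers the energy by $4\pi\kappa b+O(b^2)$.

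Maps of this form were used in~\cite{Coro90} to show that the time-independent weak solution of the harmonic map heat flow can differ from the solution obtained by penalization~\cite{CheStr89}. With the $L^2$ inner product, the trapped iterations select the time-independent solution, for every relation between $\tau$ and $h$.

\end{document}
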